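\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\MT}{\mathcal{M}_{\mathcal{T}}}

\begin{document}

\title{\bf On the convergence of the combinatorial Yamabe flow for ball packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Ge, Jiang and Shen: on a regular triangulation of a closed 3-manifold, the extended combinatorial Yamabe flow converges exponentially fast to a ball packing with constant curvature. We first express the solid angles of a tetrahedron, degenerate or not, by one closed formula, which yields their continuity and monotonicity. We then show that a relative entropy decays exponentially along the flow. Regularity is needed only to know that equal radii have constant curvature. Hence the same proof gives convergence on every triangulation that carries a real packing with constant curvature, a statement which Ge, Jiang and Shen left open.
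\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Cooper and Rivin \cite{CR} introduced ball packings of triangulated 3-manifolds as a counterpart of Thurston's circle packings \cite{Th}, and attached a scalar curvature to them. Following the work of Chow and Luo \cite{CL} on surfaces, Glickenstein \cite{G1,G2} proposed a combinatorial Yamabe flow to find packings with constant curvature. Tetrahedra can degenerate along this flow. Ge, Jiang and Shen \cite{GJS} continued the flow past degeneration by means of Xu's extended solid angles \cite{Xu}, and proved that it converges when the triangulation is regular. Ge and Hua \cite{GH} developed the hyperbolic theory, and Ji \cite{Ji} recently treated infinite triangulations. Our purpose is to simplify the proof of the convergence theorem of \cite{GJS}.

Throughout, $M$ is a closed connected 3-manifold and $\T$ is a triangulation of $M$, with vertices $1,\dots,N$ and set of tetrahedra $\T_3$. The \emph{degree} $d_i$ is the number of tetrahedra containing the vertex $i$, and $\T$ is \emph{regular} if $d_1=\dots=d_N$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm. For $v\in\R^N$ and $\tau\in\T_3$, the vector $v_\tau\in\R^4$ consists of the entries of $v$ at the vertices of $\tau$.

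A \emph{ball packing} is a vector of radii $r\in\R^N_{>0}$. It gives the edge $\{ij\}$ the length $r_i+r_j$. The six lengths coming from four radii $r_1,\dots,r_4$ are those of a nondegenerate Euclidean tetrahedron exactly when
\begin{equation}
Q=\Big(\sum_{i=1}^4\frac1{r_i}\Big)^2-2\sum_{i=1}^4\frac1{r_i^2}>0,
\end{equation}
see \cite{G1}. In this case the \emph{extended solid angle} $\tilde\alpha_i$ is the usual solid angle $\alpha_i$ at the vertex $i$. If $Q\le0$, one radius is strictly smaller than the other three, as we shall check in Lemma \ref{lem-formula}. Then $\tilde\alpha_i$ is defined to be $2\pi$ at that vertex and $0$ at the others. A packing is \emph{real} if $Q(r_\tau)>0$ for all $\tau\in\T_3$, and \emph{virtual} otherwise. The real packings form an open set $\MT$.

The extended curvature and its average are
\begin{equation}
\widetilde K_i(r)=4\pi-\sum_{\tau\ni i}\tilde\alpha_i(r_\tau),
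\qquad
\tilde\lambda(r)=\frac{\sum_i\widetilde K_i(r)\,r_i}{\sum_i r_i}.
\end{equation}
Both are unchanged when $r$ is scaled. On $\MT$ we also write $K$ and $\lambda$ for them. A packing has \emph{constant curvature} if $\widetilde K_1=\dots=\widetilde K_N$. The \emph{extended combinatorial Yamabe flow} is
\begin{equation}\label{flow}
\frac{dr_i}{dt}=(\tilde\lambda-\widetilde K_i)\,r_i,\qquad r(t)\in\R^N_{>0}.
\end{equation}
Inside $\MT$ it is Glickenstein's normalized flow. We never assume that its solutions are unique.

\subsection{Main results}

The theorem in question is \cite[Theorem 1.4]{GJS}. (We cite that paper by the numbering of its May 2018 arXiv version.)

\begin{theorem}[Ge--Jiang--Shen]\label{thm-regular}
Let $\T$ be regular. For any initial packing, real or virtual, the flow \eqref{flow} has a solution on $[0,\infty)$. Every such solution converges exponentially fast to a real packing with constant curvature, namely the one whose radii all equal $\frac1N\sum_ir_i(0)$.
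\end{theorem}

Our proof gives the following stronger statement at no extra cost. It is posed as an open problem at the end of \cite[Section 5.3]{GJS}.

\begin{theorem}\label{thm-general}
Let $\T$ be any triangulation that carries a real packing $\hat r$ with constant curvature. For any initial packing, real or virtual, the flow \eqref{flow} has a solution on $[0,\infty)$. Every such solution converges exponentially fast to $c\hat r$, where $c=\sum_ir_i(0)/\sum_i\hat r_i$.
\end{theorem}

The idea is a change of Lyapunov function. The average curvature $\tilde\lambda$ decreases along the flow, but it is bounded, and its decrease does not in general keep the radii away from $0$. Normalize $\sum_i r_i=\sum_i\hat r_i=1$, and consider instead the relative entropy
\begin{equation}\label{entropy}
H(r)=\sum_{i=1}^N\hat r_i\ln\frac{\hat r_i}{r_i}.
\end{equation}
This function tends to infinity when a radius tends to $0$, and along the flow
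\[
\frac{dH}{dt}=-\big\langle\widetilde K(r)-\widetilde K(\hat r),\,r-\hat r\big\rangle .
\]
So the monotonicity of the map $\widetilde K$ gives the lower bound on the radii, the limit and the rate together. For a regular triangulation, the decrease of $H$ says that the product of the radii grows while their sum stays fixed.

The proof in \cite{GJS}, which is the only earlier one we know, bounds the radii by a maximum principle. This rests on two comparison principles for solid angles, and these use Glickenstein's derivative formula and ordering lemma, Luo's convex extension lemma, and a classification of the virtual tetrahedra. A limit is then extracted along a sequence of times, shown to be real by a rigidity theorem, and shown to attract the flow by linearization. We need none of these steps. We do need the continuity of $\tilde\alpha$ and the sign of its Jacobian, which \cite{GJS} derives from earlier papers. Here both are proved from one formula, Lemma \ref{lem-formula}. Beyond elementary geometry and analysis, we use only the Schl\"afli formula and Peano's existence theorem.

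Several ingredients have a history. Equation \eqref{flow} is a replicator equation, and relative entropy is the classical Lyapunov function for such equations, see Hofbauer and Sigmund \cite{HS}. Alvarez, Bolte and Brahic \cite{ABB} use it and its generalizations for convex minimization. We have not seen it applied to ball packings. The conclusion of Lemma \ref{lem-jacobian} is due to Cooper and Rivin \cite{CR,Ri}, and we follow Rivin in finding the signature from constant rank and one evaluation. The additive form of the dihedral angles behind Lemma \ref{lem-formula} is also known. Katsuura \cite{Ka} showed that opposite dihedral angles have equal sums, and He, Hu and Lei \cite{HHL} used this structure to recover the radii explicitly from the solid angles. The continuity and monotonicity of the extended angles go back to Xu \cite{Xu}, who built on \cite{G2,BPS,Luo}.

Section \ref{sec-angles} deals with a single tetrahedron, and Section \ref{sec-flow} completes the proofs of Theorems \ref{thm-regular} and \ref{thm-general}. Section \ref{sec-more} is not needed for these. It shows that the other main theorems of \cite{GJS} follow quickly from the same lemmas.

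\section{The extended solid angles}\label{sec-angles}

In this section $r\in\R^4_{>0}$, $\{i,j,k,l\}=\{1,2,3,4\}$ and $\Omega=\{r\in\R^4_{>0}:Q>0\}$.

\subsection{A closed formula}

Put
\[
x_i=\frac1{r_i},\qquad z_i=x_j+x_k+x_l-x_i,\qquad E_i=x_jx_k+x_jx_l+x_kx_l .
\]
Thus $z=Bx$, where $B$ is the symmetric matrix with $-1$ on the diagonal and $1$ elsewhere. It is invertible, since $B^2=4I$. Expanding, we find
\begin{equation}\label{identities}
Q=\langle x,z\rangle,\qquad z_i^2+Q=4E_i>0 .
\end{equation}
By the second identity, the complex number
\[
\zeta_i=z_i+\sqrt{-1}\,\sqrt{\max(Q,0)}
\]
never vanishes. Hence its argument $\rho_i\in[0,\pi]$ is continuous on $\R^4_{>0}$ and smooth on $\Omega$.

\begin{lemma}\label{lem-formula}
On all of $\R^4_{>0}$,
\begin{equation}\label{formula}
\tilde\alpha_i=2\pi-2(\rho_j+\rho_k+\rho_l).
\end{equation}
In particular, $\tilde\alpha$ is continuous.
\end{lemma}

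\begin{proof}
Suppose first that $Q\le0$. By \eqref{identities}, no entry of $z$ is zero and some entry $z_i$ is negative. Since $z_i+z_j=2(x_k+x_l)>0$, the other three entries are positive. Since $z_j-z_i=2(x_i-x_j)$, the radius $r_i$ is strictly the smallest. Thus $\rho_i=\pi$ and $\rho_j=\rho_k=\rho_l=0$, and \eqref{formula} gives $2\pi$ at $i$ and $0$ at the other vertices, as required.

Now suppose that $Q>0$. For $\{j,k,l\}=\{2,3,4\}$, let $\theta_{jk}$ be the angle between the edges $\{1j\}$ and $\{1k\}$. Put $a_j=x_1+x_j$, so that $a_ja_k=x_1^2+E_l$. The law of cosines gives
\[
\cos\theta_{jk}=1-\frac{2r_jr_k}{(r_1+r_j)(r_1+r_k)}=1-\frac{2x_1^2}{a_ja_k},
\qquad
\sin\theta_{jk}=\frac{2x_1\sqrt{E_l}}{a_ja_k}.
\]
Let $\beta_{ij}$ denote the dihedral angle at the edge $\{ij\}$. By the spherical law of cosines,
\begin{align*}
\cos\beta_{12}
&=\frac{\cos\theta_{34}-\cos\theta_{23}\cos\theta_{24}}{\sin\theta_{23}\sin\theta_{24}}
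=\frac{a_2(a_3+a_4-a_2)-2x_1^2}{2\sqrt{E_3E_4}}\\
&=\frac{(x_1+x_2)(x_3+x_4)-x_1^2-x_2^2}{2\sqrt{E_3E_4}}.
\end{align*}
On the other hand, $\zeta_3\zeta_4$ has modulus $4\sqrt{E_3E_4}$ by \eqref{identities}. Its imaginary part $(z_3+z_4)\sqrt Q$ is positive, and its real part is
\[
z_3z_4-Q=2\big(x_1^2+x_2^2-(x_1+x_2)(x_3+x_4)\big).
\]
Hence $0<\rho_3+\rho_4<\pi$ and $\cos(\rho_3+\rho_4)=-\cos\beta_{12}$. By symmetry,
\[
\beta_{ij}=\pi-\rho_k-\rho_l
\]
for every edge. Substituting this into $\alpha_i=\beta_{ij}+\beta_{ik}+\beta_{il}-\pi$ proves \eqref{formula}.
\end{proof}

\subsection{Monotonicity}

The Schl\"afli formula states that $\sum_{i<j}l_{ij}\,d\beta_{ij}=0$ for any smooth variation of a nondegenerate Euclidean tetrahedron with edge lengths $l_{ij}$. For $l_{ij}=r_i+r_j$ it reads $\sum_ir_i\,d\alpha_i=0$, that is,
\begin{equation}\label{schlafli}
d\langle\alpha,r\rangle=\langle\alpha,dr\rangle\qquad\text{on }\Omega .
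\end{equation}
So the Jacobian $J=\partial\alpha/\partial r$ is the Hessian of $\langle\alpha,r\rangle$, and is symmetric.

\begin{lemma}\label{lem-jacobian}
At each $r\in\Omega$, the matrix $J$ is negative semi-definite with kernel $\R r$.
\end{lemma}

\begin{proof}
Scale invariance gives $Jr=0$. Conversely, let $Jv=0$, and let a dot denote the derivative in the direction $v$. By \eqref{formula}, the sum of any three of the $\dot\rho_i$ is zero, so $\dot\rho=0$. Since
\[
(\cot\rho_1,\dots,\cot\rho_4)=B\big(x/\sqrt Q\,\big)
\]
and $B$ is invertible, the vector $x/\sqrt Q$ has derivative zero. So do the ratios $r_j/r_i$ of its entries, which means that $v\in\R r$.

Thus $J$ has rank $3$ throughout $\Omega$. The set $\Omega$ is connected, because in the coordinates $x$ it is the convex cone $\{x\in\R^4_{>0}:\sum_ix_i>\sqrt2\,|x|\}$. Therefore the number of negative eigenvalues of $J$ is constant, and we may compute it at $r=(1,1,1,1)$. There $Q=8$ and $z_i=2$. For $\sum_iv_i=0$ we have $\dot x=-v$, $\dot z=2v$ and $\dot Q=2\langle z,\dot x\rangle=0$. Hence
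\[
\dot\rho_i=-\frac{\sqrt Q\,\dot z_i}{z_i^2+Q}=-\frac{\sqrt2}{3}\,v_i,
\qquad
Jv=2\dot\rho=-\frac{2\sqrt2}{3}\,v .
\]
So there are three negative eigenvalues.
\end{proof}

\begin{lemma}\label{lem-monotone}
If $r$ and $r+v$ lie in $\R^4_{>0}$, then $g(s)=\langle\tilde\alpha(r+sv),v\rangle$ is nonincreasing on $[0,1]$.
\end{lemma}

\begin{proof}
Since $Q(r+sv)$ is a rational function of $s$, finitely many points cut $[0,1]$ into open intervals on each of which either $Q>0$ or $Q\le0$ throughout. On an interval of the first kind, $g'=\langle Jv,v\rangle\le0$. On one of the second kind, $\tilde\alpha$ is continuous and takes finitely many values, so it is constant. As $g$ is continuous on $[0,1]$, the lemma follows.
\end{proof}

\section{Convergence of the extended flow}\label{sec-flow}

\subsection{Existence for all time}

The following lemma is \cite[Theorem 1.3]{GJS}, and the argument is the usual one.

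\begin{lemma}\label{lem-exist}
The flow \eqref{flow} has a solution for each initial value in $\R^N_{>0}$. Every solution can be continued to $[0,\infty)$, and $\sum_ir_i$ is constant along it.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{flow} is continuous by Lemma \ref{lem-formula}, so Peano's theorem gives local solutions. Since $0\le\tilde\alpha_i\le2\pi$, the derivative $\tilde\lambda-\widetilde K_i$ of $\ln r_i$ is bounded. A solution on a bounded interval $[0,T)$ therefore has a limit in $\R^N_{>0}$ as $t\to T$, and can be continued. Finally, $\sum_i(\tilde\lambda-\widetilde K_i)r_i=0$ by the definition of $\tilde\lambda$.
\end{proof}

Multiples of solutions are solutions, so we may work in the open simplex
\[
\Delta=\Big\{r\in\R^N_{>0}:\sum_ir_i=1\Big\}.
\]

\subsection{Decay of the entropy}

\begin{lemma}\label{lem-coercive}
Let $\hat r\in\Delta$ be a real packing with constant curvature. There is $b>0$ such that
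\[
\langle\widetilde K(r),r-\hat r\rangle\ge b\,|r-\hat r|^2\qquad\text{for all }r\in\Delta .
\]
\end{lemma}

\begin{proof}
On $\MT$ let $\Lambda=\partial K/\partial r$. By Lemma \ref{lem-jacobian},
\[
\langle\Lambda(\hat r)v,v\rangle=-\sum_{\tau\in\T_3}\langle J(\hat r_\tau)v_\tau,v_\tau\rangle\ge0 .
\]
Equality forces $v_i/\hat r_i$ to be constant on each tetrahedron, hence on all vertices, since $M$ is connected. So $\Lambda(\hat r)$ is positive definite on the subspace $\sum_iv_i=0$. By continuity there are $a>0$ and $0<\delta<1$ such that every $p$ with $|p-\hat r|\le2\delta$ lies in $\MT$ and satisfies $\langle\Lambda(p)v,v\rangle\ge a|v|^2$ on this subspace.

Given $r\in\Delta$, put $v=r-\hat r$. Then $\sum_iv_i=0$ and $|v|\le2$. The function
\[
h(s)=\langle\widetilde K(\hat r+sv),v\rangle=-\sum_{\tau\in\T_3}\langle\tilde\alpha(\hat r_\tau+sv_\tau),v_\tau\rangle
\]
is nondecreasing on $[0,1]$ by Lemma \ref{lem-monotone}. We have $h(0)=0$ because $\hat r$ has constant curvature, and $h'\ge a|v|^2$ on $[0,\delta]$. Therefore $h(1)\ge h(\delta)\ge a\delta|v|^2$.
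\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Lemma \ref{lem-exist} and scaling, it suffices to consider a solution $r(t)\in\Delta$, $t\ge0$, with $\hat r\in\Delta$. Let $H$ be the entropy \eqref{entropy}. On $\Delta$ we have $\tilde\lambda=\langle\widetilde K,r\rangle$, so Lemma \ref{lem-coercive} gives
\begin{equation}\label{decay}
\frac{dH}{dt}=\sum_i\hat r_i(\widetilde K_i-\tilde\lambda)=-\langle\widetilde K(r),r-\hat r\rangle\le-b\,|r-\hat r|^2 .
\end{equation}
In particular $\sum_i\hat r_i\ln(1/r_i(t))$ is nonincreasing. Its terms are all positive, so each of them is bounded. Hence there is $m>0$ with $r_i(t)\ge m$ for all $i$ and $t$.

Now apply $\ln s\le s-1$, first to $s=\hat r_i/r_i$ and then to $s=\sqrt{r_i/\hat r_i}$. Since $\sum_ir_i=\sum_i\hat r_i=1$, we obtain
\begin{align*}
H&\le\sum_i\frac{\hat r_i(\hat r_i-r_i)}{r_i}=\sum_i\frac{(\hat r_i-r_i)^2}{r_i}\le\frac1m\,|r-\hat r|^2,\\
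H&\ge2\sum_i\big(\hat r_i-\sqrt{r_i\hat r_i}\big)=\sum_i\big(\sqrt{r_i}-\sqrt{\hat r_i}\big)^2\ge\frac14\,|r-\hat r|^2 .
\end{align*}
The first line and \eqref{decay} give $dH/dt\le-bmH$. The second line then gives
\[
|r(t)-\hat r|^2\le4H(r(0))\,e^{-bmt}.\qedhere
\]
\end{proof}

\subsection{Regular triangulations}

\begin{proof}[Proof of Theorem \ref{thm-regular}]
For $\hat r=(1,\dots,1)$ every tetrahedron is a regular Euclidean one, with solid angles $\bar\alpha=3\arccos\frac13-\pi$. So $\hat r$ is real, and $K_i(\hat r)=4\pi-d_i\bar\alpha$ does not depend on $i$. Theorem \ref{thm-general} applies.
\end{proof}

\section{Further consequences}\label{sec-more}

We now recover Theorems 1.1, 1.2 and 1.5 of \cite{GJS}.

\subsection{The combinatorial Yamabe invariant}

For $r\in\R^4_{>0}$ put $F(r)=\langle\tilde\alpha(r),r\rangle$.

\begin{lemma}\label{lem-concave}
The function $F$ is $C^1$ and concave, with gradient $\tilde\alpha$. Moreover,
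\begin{equation}\label{support}
F(r')\le\langle\tilde\alpha(r),r'\rangle\qquad\text{for all }r,r'\in\R^4_{>0}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=r'-r$. On each interval in the proof of Lemma \ref{lem-monotone} we have $\frac d{ds}F(r+sv)=g(s)$, either by \eqref{schlafli} or because $\tilde\alpha$ is constant there. So $F(r')-F(r)=\int_0^1g(s)\,ds$. As $\tilde\alpha$ is continuous, this identifies the gradient. The bound $\int_0^1g\le g(0)$ is \eqref{support}, which exhibits $F$ as a minimum of linear functions.
\end{proof}

Summing over the tetrahedra, we see that $\langle\widetilde K(r),r\rangle=4\pi\sum_ir_i-\sum_\tau F(r_\tau)$ is $C^1$ and convex on $\R^N_{>0}$, with gradient $\widetilde K$. Hence $\tilde\lambda$ is convex on $\Delta$, and
\begin{equation}\label{gradient}
\frac{\partial\tilde\lambda}{\partial r_i}=\frac{\widetilde K_i-\tilde\lambda}{\sum_jr_j}.
\end{equation}

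\begin{corollary}\label{cor-min}
For a packing $\hat r$, real or virtual, the following are equivalent: it has constant curvature; it is a critical point of $\tilde\lambda$; it is a local minimum of $\tilde\lambda$; it is a global minimum of $\tilde\lambda$ on $\R^N_{>0}$. In particular, the combinatorial Yamabe invariant $Y_\T=\inf_{\MT}\lambda$ is attained if and only if there is a real packing with constant curvature.
\end{corollary}

\begin{proof}
The first two properties are equivalent by \eqref{gradient}. For a convex $C^1$ function on $\Delta$, critical points, local minima and global minima coincide, and $\tilde\lambda$ is scale invariant. For the last claim, note that $\MT$ is open.
\end{proof}

\subsection{Initial data with small energy}

Let $\hat r$ be a real packing with constant curvature. For a unit vector $\gamma$ with $\sum_i\gamma_i=0$, let $a_\gamma$ be the first $s>0$ for which $\hat r+s\gamma\notin\MT$. Following \cite{GJS}, set
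\[
\chi(\hat r,\T)=\inf_\gamma\ \sup_{0\le s<a_\gamma}\lambda(\hat r+s\gamma).
\]

\begin{corollary}
If $r(0)\in\MT$ and $\lambda(r(0))\le\chi(\hat r,\T)$, then Glickenstein's normalized flow stays in $\MT$ for all time and converges exponentially fast to a multiple of $\hat r$.
\end{corollary}

\begin{proof}
Scale so that $\hat r,r(0)\in\Delta$. If $r(0)$ has constant curvature, take the constant solution of \eqref{flow}. Otherwise take any solution. By \eqref{gradient},
\[
\frac{d\tilde\lambda}{dt}=-\sum_ir_i(\widetilde K_i-\tilde\lambda)^2,
\]
which is negative at $t=0$. So $\tilde\lambda(r(t))<\chi(\hat r,\T)$ for $t>0$. A virtual packing $p\in\Delta$ has the form $\hat r+s\gamma$ with $s\ge a_\gamma$. Since $\tilde\lambda$ is convex on $\Delta$ and minimal at $\hat r$, it is nondecreasing along this ray, and therefore $\tilde\lambda(p)\ge\chi(\hat r,\T)$. In both cases our solution stays in $\MT$. The vector field is smooth there, so this is the unique solution of Glickenstein's flow, and Theorem \ref{thm-general} applies.
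\end{proof}

\subsection{Triangulations with small degrees}

The proof of the last result is only sketched in \cite{GJS}. We give a variational one.

\begin{corollary}
If $d_i\le11$ for all $i$, then there is a real or virtual packing with constant curvature.
\end{corollary}

\begin{proof}
In \eqref{support}, take for $r$ first a quadruple with $Q\le0$ and smallest radius $r_i$, and then $(1,1,1,1)$. This gives
\[
0\le F(r')\le2\pi\min_ir'_i,\qquad F(r')\le\bar\alpha\sum_ir'_i .
\]
So $F$ extends continuously by $0$ to the boundary of $\R^4_{>0}$. The function $\Phi(r)=\sum_\tau F(r_\tau)$ is then continuous on $\R^N_{\ge0}$ and homogeneous of degree one. It attains its maximum $\mu$ over $\overline\Delta$ at some point $p$, and
\[
0<\mu\le\bar\alpha\sum_id_ip_i\le11\bar\alpha<2\pi ,
\]
because $\bar\alpha<0.56$.

Suppose that $p$ has a zero entry. Since $\mu>0$, some tetrahedron has four positive radii. Any two tetrahedra are joined by a chain in which consecutive ones share a face. Hence some tetrahedron $\tau$ has exactly one vertex $i$ with $p_i=0$. Replace $p_i$ by a small $\varepsilon>0$, and call the result $p'$. Then $Q(p'_\tau)<0$, so the contribution of $\tau$ to $\Phi$ rises from $0$ to $2\pi\varepsilon$. No other contribution falls, since all tetrahedra containing $i$ contributed $0$ before. Thus
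\[
\mu(1+\varepsilon)\ge\Phi(p')\ge\mu+2\pi\varepsilon,
\]
which contradicts $\mu<2\pi$. So $p\in\Delta$. As $\tilde\lambda=4\pi-\Phi$ on $\Delta$, the packing $p$ minimizes $\tilde\lambda$, and it has constant curvature by Corollary \ref{cor-min}.
\end{proof}

\end{document}
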